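\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem \ref{main}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{im}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\title[Generic Torelli for intersections of two Grassmannians]{A generic Torelli theorem for intersections of two Grassmannians}
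\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two general translates of $\Gr(2,5)\subset\PP^9$ meet in a Calabi--Yau 3-fold $X$, and their projective duals meet in a Calabi--Yau 3-fold $Y$. These are known to share their Hodge structure and derived category without being birational. We prove that there is no further ambiguity. If $X$ is very general, every Calabi--Yau 3-fold with the polarised integral Hodge structure of $X$ is isomorphic to $X$ or $Y$. In particular the period map has degree two. We deduce that every smooth $X$ has only $X$ and $Y$ as Fourier--Mukai partners.
\end{abstract}
\maketitle

\section{Introduction}
Let $W=\wedge^2\CC^5$ and let $\Gr=\Gr(2,5)\subset\PP(W)$. For $g\in\mathrm{PGL}(W)$, with inverse transpose $g^{-t}$, put
\[
X_g=\Gr\cap g\Gr,\qquad Y_g=\Gr\cap g^{-t}\Gr .
\]
The smooth 3-folds $X_g$ form a locally complete family of Calabi--Yau 3-folds with $h^{1,1}=1$ and $h^{1,2}=51$. Here a Calabi--Yau 3-fold is a smooth projective 3-fold with trivial canonical bundle and $H^1(\cO)=0$.

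Call a Calabi--Yau 3-fold $Z$ a \emph{Hodge partner} of $X_g$ if $H^3(Z,\ZZ)/\text{torsion}\cong H^3(X_g,\ZZ)$ as polarised Hodge structures. The varieties $X_g$ and $Y_g$ are derived equivalent \cite{JLX,KP}, and hence Hodge partners \cite[Prop.~2.1]{OR}. Ottem--Rennemo \cite{OR} and Borisov--C\u{a}ld\u{a}raru--Perry \cite{BCP} proved that they are not birational for general $g$. So $X_g$ has at least two Hodge partners, counting itself. We find all of them.

\begin{main}
For very general $g$, every Hodge partner of $X_g$ is isomorphic to $X_g$ or to $Y_g$.
\end{main}

Nothing is assumed about the deformation type, Picard number or fundamental group of the partner. Applied within the family, the theorem says that the period map has degree exactly two onto its image. For derived categories the genericity assumption can be removed.

\begin{cor}
Suppose $X_g$ is a smooth 3-fold. If $Z$ is a smooth projective variety with $D^b(Z)\cong D^b(X_g)$, then $Z\cong X_g$ or $Z\cong Y_g$.
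\end{cor}
\begin{proof}
The variety $Z$ is a 3-fold with trivial canonical bundle, and $H^1(\cO_Z)=0$ by \cite{PS}. By \cite[Thm.~1.1]{Mo}, derived equivalent Calabi--Yau 3-folds have projective versal deformations over a common smooth base whose general fibres are derived equivalent. After an \'etale base change, write these families as $Z_s$ and $X_{g(s)}$. The $Y_{g(s)}$ are smooth too \cite{BCP}. For very general $s$, the theorem gives $Z_s\cong X_{g(s)}$ or $Z_s\cong Y_{g(s)}$. The isomorphism respects polarisations, since the Picard number is 1, so it specialises by \cite{MM}.
\end{proof}

\subsection{Generic Torelli theorems}
Voisin proved that a general quintic 3-fold is determined among quintics by its Hodge structure \cite{Vo}. Ouchi deduced that derived equivalent smooth quintics are isomorphic \cite{Ou}, and the proof of the corollary is his argument. He also asks whether every Fourier--Mukai partner of a quintic is a quintic; the corollary answers the corresponding question for $X_g$. In the opposite direction, Kapustka--Rampazzo \cite{KR} extended the counterexample of \cite{OR,BCP} to a divisor of degenerate members of the family.

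\subsection{Other work}
We use a degeneration to two 3-folds meeting in a K3 surface, of the kind studied by Kawamata--Namikawa \cite{KN} and Tyurin \cite{Ty}. Deducing a Torelli theorem from such a degeneration is the method Friedman used for K3 surfaces \cite{Fr}. The K3 surfaces which occur here are those of Shinder--Zhang \cite{SZ}. The description of the cohomology of a del Pezzo fibration by curves is due to Kanev \cite{Ka}, and the use of extension classes of nodal curves to control isogenies goes back to Bardelli--Pirola \cite{BP}.

\subsection{Conventions}
Homology has rational coefficients unless indicated otherwise. A construction on the very general member of a family is always understood to be spread out over the base, after a generically finite base change.

\section{A degeneration of $X_g$}
\subsection{Periods of pairs and of curves}
By a \emph{pair} we mean a plt pair $(V,A)$ with $K_V+A\sim0$, where $V$ is a projective 3-fold with $H^1(\cO_V)=0$, and $A$ is a $\QQ$-Cartier divisor which is a K3 surface with Du Val singularities. Then $V$ is canonical, and smooth along $A^{\rm sm}$. We write $N=\cO_V(A)|_A$ and $V^\circ=V^{\rm sm}\setminus A$. Let $\wt V\to V$ be a resolution, which is an isomorphism over $V^\circ$ and near $A^{\rm sm}$, on which the strict transform $\wt A$ is smooth.

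A 2-form $\sigma$ on $A$ is the residue of a 3-form $\Omega$ regular on $\wt V\setminus\wt A$. The \emph{periods} of the pair are the numbers $\frac1{2\pi i}\int_\gamma\Omega$ with $\gamma\in H_3(\wt V\setminus\wt A)$. The periods of a curve $\Gamma\subset A$ are the numbers $\int_\beta\sigma$, where $\partial\beta$ is a 1-cycle on the normalisation $\wt\Gamma$.

In a family, we call a function \emph{constant} if it depends only on $(A,\sigma)$. The map $H_3(\wt V\setminus\wt A)\to H_3(\wt V)$ is onto, and its kernel consists of tubes over 2-cycles of $\wt A$. So modulo constants, periods are attached to classes in $H_3(\wt V)$ or $H_1(\wt\Gamma)$. We use three standard facts.
\begin{itemize}
\item[(P1)] Along a deformation $\xi$ which fixes $A$, the derivative of the periods is given by $\xi\ctr\Omega\in H^{2,1}(\wt V)$, respectively $\xi\ctr\sigma\in H^0(K_{\wt\Gamma})$. The latter vanishes only if $\xi$ does not move $\Gamma$. For smooth $V$, the former identifies $H^1(T_V(-A))$ with $H^{2,1}(V)$.
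\item[(P2)] A class coming from a resolution of a divisor $F\ne\wt A$ has, up to sign, the period of the 1-cycle which it cuts on $F\cap\wt A$. Indeed $\Omega|_F=0$, and the 3-cycle can be moved off $\wt A$ by attaching the tube over a 2-chain bounding this 1-cycle.
\item[(P3)] If $U\subset\wt V$ is Zariski open, then $H_3(\wt V)$ is the orthogonal direct sum of the image of $H_3(U)$ and the span of the classes coming from divisors in $\wt V\setminus U$. This follows from \cite[8.2.8]{De3} and $b_1(\wt V)=0$.
\end{itemize}

\subsection{The central fibre}
Call a K3 surface $S$ \emph{standard} if it is very general among those with
\[
\Pic S=\ZZ e\oplus\ZZ f,\qquad e^2=f^2=0,\quad e\cdot f=5,
\]
where $e,f$ are nef. These surfaces form an irreducible 18-dimensional family. A standard surface has no $(-2)$-curves, and $ae+bf$ is very ample for $a,b\ge1$. The Hodge endomorphisms of its transcendental lattice $T(S)$ are scalars, and it has no non-trivial automorphisms. The relative Jacobian $\Pic^2(S)$ of the elliptic fibration $|e|$ is again standard, and is \emph{not} isomorphic to $S$ \cite[Sec.~3]{SZ}. We put $h=e+f$.

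\begin{lemma}\label{degen}
The 3-folds $X_g$ have a projective semistable degeneration to
\begin{equation}\label{X0}
X_0=V_0\cup_S\Bl_{C_1}V_2 .
\end{equation}
Here $S$ is standard, $V_0$ is a smooth Fano 3-fold with $N_{S/V_0}=h$, $V_2$ is a smooth quintic del Pezzo fibration extending $|e|$ with $N_{S/V_2}=f$, and $C_1\in|e+2f|$ is smooth.
\end{lemma}
\begin{proof}
The variety $\Gr$ is cut out by the Pfaffians of a skew matrix $(m_{ij})$. Replace $m_{12},m_{13}$ by $tm_{12},tm_{13}$. The limit at $t=0$ is the union of
\begin{gather*}
G_0=\{m_{14}=m_{15}=m_{23}m_{45}-m_{24}m_{35}+m_{25}m_{34}=0\},\\
G_2=\Big\{m_{23}=0,\ \operatorname{rk}\begin{pmatrix}m_{14}&m_{24}&m_{34}\\m_{15}&m_{25}&m_{35}\end{pmatrix}\le1\Big\}.
\end{gather*}
Thus $G_2$ is a cone over $\PP^1\times\PP^2$, and $G_0\cap G_2$ is a quadric of rank 4 in $\PP^6$. All three varieties are smooth outside one plane. In the chart $m_{24}=1$ the total space is $m_{14}m_{23}=t(m_{13}-m_{12}m_{34})$, and the charts of $m_{25},m_{34},m_{35}$ are similar.

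Intersect a general translate of this family with $\Gr$. By Kleiman's theorem we get smooth $V_0,V_2,S$, and a total space with nodes along a smooth curve $C_1\subset S$. The rulings of the rank 4 quadric give the pencils $|e|,|f|$. The normal bundles of $S$ are $h$ and $h-e$, and the class of $C_1$ is their sum. Blowing up the divisor $V_2$ gives \eqref{X0}.

A small deformation of $(S,e,f)$ is still a quadric section of $\Gr\cap\PP^6$ \cite{Mu}, and the quadric can be taken to be the determinant of $H^0(e)\otimes H^0(f)\to H^0(h)$. So we obtain the standard surfaces.
\end{proof}

\begin{lemma}\label{ext}
Let $S$ be standard.
\begin{enumerate}
\item The pairs $(V,S)$ with $S$ ample and $N=h$ are classified by $\bP_0=\PP(1^{10},2)$. Moreover $h^1(T_S(-h))=10$ and $h^1(T_S(-2h))=1$.
\item The pairs $(V,S)$ with $N=f$, such that $|e|$ extends to $V\to\PP^1$ with $S$ relatively ample, are classified by an open subset of $\bP_2=\PP^{11}$.
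\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be the equation of $S$. By Kawamata--Viehweg vanishing, the (relative) section ring of $\cO_V(S)$ is a flat graded deformation over $\CC[z]$ of the section ring of $N$. Recall that for $N$ ample on a K3 surface, the first order deformations of weight $-k$ of this ring form the space $H^1(T_S(-kN))$.

(1) Write $S=M\cap\{Q=0\}$ with $M=\Gr\cap\PP(\CC^7)$. The six quadrics and their five linear syzygies lift. The lifted syzygies do not involve the lift of $Q$, since otherwise $Q$ would vanish on the conics $M\cap\Gr(2,4)$, which cover $M$. So the five Pfaffians deform flatly by themselves, and by \cite{BE} they remain Pfaffians. After a unique change of coordinates $x\mapsto x+zv$, the equations are
\begin{equation}\label{GM}
\Pf(x+zm)=0,\qquad Q(x)+z\ell(x)+cz^2=0.
\end{equation}
Here $m$ lies in a fixed complement of $\CC^7\subset W$, and $(m,\ell,c)$ is unique up to rescaling $z$. This also computes the two cohomology groups.

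Conversely, \eqref{GM} defines a Gorenstein Fano 3-fold with isolated singularities. Such a 3-fold has rational singularities unless it is a cone \cite{Is}, and this happens only for $(m,\ell,c)=0$.

(2) The fibres of $|e|$ are $\Gr\cap\PP(\mathcal S_u)$, where $\mathcal S\subset W\otimes\cO_{\PP^1}$ is a subbundle with quotient $\mathcal Q=\cO^3\oplus\cO(1)^2$. By \cite{BE}, $V$ is locally over $\PP^1$ given by $\Pf(x+zm)=0$ for a unique $m$ in $\mathcal Q$. Since $N=h-e$, these glue to a section $m\in H^0(\mathcal Q(1))=\CC^{12}$.
\end{proof}

A general $m$ in (2) lifts to a section of $W\otimes\cO(1)$, so the general member of $\bP_2$ is as in Lemma \ref{degen}. Put $\bP_1=|e+2f|=\PP^{11}$, $S_1=S$ and $S_2=\Pic^2(S)$. On any relative Jacobian $\Pic^k$ we use the 2-form whose pull-back to the $k$-fold fibre product is the sum of the pull-backs of $\sigma$. A \emph{conic class} on a weak del Pezzo surface is a class $c$ with $c^2=0$ and $-K\cdot c=2$.

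\begin{lemma}\label{dP5}
Let $(V_2,S)$ be very general.
\begin{enumerate}
\item Restricting the conic classes of the fibres to $S$ gives a smooth curve $C_2\subset S_2$ of genus $11$, with $H_1(C_2)\cong H_3(V_2)$ compatibly with periods. The map $\bP_2\dashrightarrow|C_2|$ is birational.
\item The curves $C_2$ have $27$ moduli. The abstract curve $C_2$ determines $V_2$ up to finitely many choices, and $V_2$ has no non-trivial automorphisms.
\item The system $|-K_{V_2}|$ is a net whose members are all semi-log canonical.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The fibration is pulled back from the universal linear section of $\Gr$ along a general translate of a curve in $\Gr(6,W)$. So each singular fibre has one node. The five conic classes of a fibre span its rational Picard group. They form a smooth simply branched cover $C_2\to\PP^1$, and $H_1(C_2)\cong H_3(V_2)$. The periods agree by (P2).

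Two conic classes have the same restriction to $S$ only if they differ by a $(-2)$-curve, so $C_2\to S_2$ is injective. The curve $C_2$ is connected, because multisections of $S_2$ have degree divisible by 5. By (P1) its genus is $\dim\bP_2=11$.

The conic classes and $K$ generate the Picard group of a fibre. Writing the fibre as a blow-up of $\PP^2$ at points of a cubic, we see that it is determined by its anticanonical curve and the restrictions of these classes. So $C_2\subset S_2$ determines $m$ up to a rational function on $\PP^1$, and hence up to a scalar, as $m$ has no zeros. Therefore $C_2$ moves in 11 dimensions. The forms $\xi\ctr\sigma$ then span $H^0(K_{C_2})$ and have no common zero, so $C_2\to S_2$ is an immersion.

(2) A deformation of $V_2$ which fixes the critical values of the fibration is locally trivial over $\PP^1$, since smooth and one-nodal quintic del Pezzo surfaces have no equisingular deformations. It is trivial because the general fibre has no vector fields. The pairs $(V_2,S)$ have 29 moduli and $\dim|-K_{V_2}|=h^0(f)=2$. So the covers $C_2\to\PP^1$ are dense in their 27-dimensional Hurwitz space, which maps generically finitely to $\mathcal M_{11}$. Finally, the general cover has no automorphisms, and the automorphisms of a smooth fibre act faithfully on its conic classes.

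(3) The net defines the projection $V_2\to\PP^2$, which is pulled back along a general translate of a surface in $\Gr(5,W)$. Its singular fibres have nodes or a cusp, and are versally deformed. The preimage of a line is therefore locally $xy=a(t)$, or $y^2=x^3+a(t)x+b(t)$ with $(a',b')\ne0$. These singularities are semi-log canonical.
\end{proof}

Thus $(S_1,C_1)$ and $(S_2,C_2)$ are very general members of the same irreducible family. In particular $C_1$ also has 27 moduli, and also arises from a del Pezzo fibration as in Lemma \ref{dP5}.

Let $B$ be the parameter space of the data $(S,V_0,C_1,V_2)$. It has dimension 50, and its fibre over $S$ is open in $\bP_0\times\bP_1\times\bP_2$. We call the local systems
\[
\HH_0=H_3(V_0),\qquad\HH_1=H_1(C_1),\qquad\HH_2=H_1(C_2)
\]
on $B$ the three \emph{pieces}. Their ranks are $20,22,22$.

\begin{lemma}\label{pieces}\leavevmode
\begin{enumerate}
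\item The monodromy of each piece is Zariski dense in the symplectic group. For $\HH_0$ this already holds on the locus $m=\ell=0$.
\item With $S$ fixed, there is an arc in $\bP_i$ along which the abelian variety of $\HH_i$ degenerates to a torus.
\item The abelian varieties of $\HH_0$ have $20$ moduli.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $i=1,2$ this is Lefschetz theory. If $m=\ell=0$, then $V_0$ is the double cover of $M$ branched along $S$. Fix $E\in|e|$, and let $Q$ vary in the space $L$ of quadrics in the ideal of the two linear forms defining $E$. This space embeds $\Bl_EM$.

The punctured cone over $M\setminus E$ in $L^\vee$ is doubly covered by the Pl\"ucker cone. The resulting sign local system has non-trivial monodromy around the vertex and around the exceptional divisor, so its extension by zero is a simple perverse sheaf up to shift. Its Fourier transform is therefore simple \cite{Br}, and has general stalk $H^3(V_0)$. So the monodromy is irreducible. It is generated by the transvections attached to nodal members, hence is dense by \cite[5.11]{De1}.

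(2) It is enough to degenerate in several steps. For $i=1,2$, let $C_i$ tend to a transverse union of three smooth elliptic fibres, and then let their $j$-invariants tend to infinity. For $i=0$, take $m=0$ and let $c\to0$. The family is $(w-\ell)(w+\ell)=-4cQ$. It has a semistable limit $M\cup\Bl_\Gamma M$, glued along a del Pezzo surface, with $\Gamma\in|h|$. As $H^3(M)=0$, the abelian part of the limit is $J(\Gamma)$, and we continue as before.

(3) The pairs $(V_0,S)$ form a divisor in the 29-dimensional space of prime Fano 3-folds of degree 10 with a hyperplane section. A very general hyperplane section of any such 3-fold has Picard number 1, so the divisor dominates the 22-dimensional moduli space of these 3-folds. Their period map has 2-dimensional fibres \cite{DIM}.
\end{proof}

The pieces depend on independent parameters, so they are pairwise non-isomorphic. On any generically finite cover of $B$, every local subsystem of $\HH_0\oplus\HH_1\oplus\HH_2$ is therefore a sum of pieces.

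\subsection{The limit of the periods}
The logarithmic deformations of $X_0$ are unobstructed \cite[Thm.~4.2]{KN}. Hence all smoothings of $X_0$ lie in one smooth component of its deformation space, over which the family is locally $xy=q$. We get a family over a smooth 51-dimensional variety $\cU$, whose divisor $q=0$ is \'etale over $B$ and will again be called $B$. By Lemma \ref{degen} and local completeness, the general fibre is a general $X_g$.

Let $H$ be the integral third homology of a smooth fibre, and $\nu$ the logarithm of the monodromy around $B$. Let $\partial\colon H\to T(S)$ be the Mayer--Vietoris boundary map. Up to sign, $\nu\gamma$ is the tube over $\partial\gamma$. The map $\partial$ is onto, because both components of $X_0$ have torsion-free homology ($V_2$ is rational). By duality, the tubes form a primitive sublattice $T(S)^\vee\subset H$. Furthermore
\[
\KK:=(\ker\nu/\im\nu)\otimes\QQ=\HH_0\oplus\HH_1\oplus\HH_2 .
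\]
Choose a generator of the relative canonical bundle. As $q\to0$, the period of a class in $\ker\nu$ tends to the sum of the corresponding periods of $V_0,C_1,V_2$. The period of an arbitrary $\gamma$ is $\pm\frac{\log q}{2\pi i}\int_{\partial\gamma}\sigma$ plus a holomorphic function.

\begin{lemma}\label{limit}
Taking limit periods embeds $\KK$ in the space of multivalued functions on $B$ modulo constants. At a very general point of $B$, no non-zero rational class has period tending to $0$. The ratios of periods on $\ker\nu$, together with $\exp(2\pi i\int_\gamma\Omega/\int_{\nu\gamma}\Omega)$ for some $\gamma\notin\ker\nu$, contain a system of local coordinates on $\cU$.
\end{lemma}
\begin{proof}
By (P1), the derivatives along $\bP_0\times\bP_1\times\bP_2$ span one of the two Hodge summands of $\KK^\vee_\CC$. A real class annihilating this summand is zero, which proves the first claim. The others follow, because $\sigma$ is injective on $T(S)$ and its periods give local coordinates on the moduli space of $S$.
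\end{proof}

From now on we regard $\KK$ as a space of functions modulo constants.

\section{Periods determine the pieces}
In this section a correspondence is irreducible, and is dominant and generically finite over both factors.

\begin{prop}\label{rigid}\leavevmode
\begin{enumerate}
\item Let $\Gamma\subset P$ and $\Gamma'\subset P'$ be smooth non-hyperelliptic curves of genus $11$ on K3 surfaces of Picard number $2$. A correspondence between $|\Gamma|$ and $|\Gamma'|$ which identifies the complex spans of the periods is induced by an isomorphism $P\cong P'$.
\item A self-correspondence of $\bP_0$ which identifies the periods modulo constants, by an isometry of $\HH_0$, is the identity.
\end{enumerate}
\end{prop}
\begin{proof}
We first check that each of the parameter spaces has two properties.

(a) \emph{At the general point of any divisor, the monodromy is unipotent and the single-valued periods contain local coordinates.} For curves, the member $\Gamma_0$ at such a point is at worst nodal. The tangent space is $H^0(\omega_{\Gamma_0})$, and a form whose periods on $\Gamma_0^{\rm sm}$ vanish is zero.

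For $\bP_0$ we may assume $m\ne0$. Then $\Pf(x+m)=0$ is a smooth affine 4-fold, on which $Q+\ell$ is a Morse function with distinct critical values for general $\ell$. So the member $V$ is smooth, and (P1) applies, or it has one node, which is smoothed transversally by $c$. In that case the vanishing period is an equation for the divisor. The tangent space of the divisor is $H^1(T_V(-S))=H^1(\Omega_V^{[2]})$, which injects into $H^{2,1}(\wt V)$ by the Leray sequence.

(b) \emph{Along an arc, every period has a limit, lying in a countable set which depends only on the end point.} By semistable reduction, the limit is the integral of $\sigma$ or $\Omega$ over a class on the limiting member. For $\bP_0$ this uses that all members have canonical singularities, so that $\Omega$ vanishes on the exceptional components.

Let $\Sigma$ be the normalisation of the correspondence. Suppose a divisor $D\subset\Sigma$ dominates a divisor of one factor. By (a), the periods have maximal rank on $D$. By (b), $D$ then dominates a divisor of the other factor. By (a) again, local coordinates on either factor are holomorphic functions on the other. So both projections of $\Sigma$ are \'etale in codimension one. The smooth loci of the factors are simply connected and their class groups have rank 1. Hence $\Sigma$ is the graph of an isomorphism $\phi$.

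In (1), $\phi$ preserves the divisor along which the periods are multivalued. This consists of the dual variety of the image of the surface in $\PP^{11}$, together with a hyperplane if that image has a node. The claim follows by biduality.

In (2), $\phi$ fixes the singular point $m=\ell=0$, and lifts near it to the chart $c=1$. It induces a Hodge isometry of $\HH_0$ at that point, which is $\pm1$ by Lemma \ref{pieces}. The covering involution acts as $-1$, so we can choose the lift for which the isometry is $1$. This lift fixes a point and preserves all periods up to additive constants. By (P1) it is the identity.
\end{proof}

\section{$X_g$ and $Y_g$ are the only partners}
By a \emph{family of partners} we mean a projective family $Z$ of Calabi--Yau 3-folds over an open subset of a finite cover $\cU'\to\cU$, with an isometry between its integral variation of Hodge structure, modulo torsion, and that of $X$. We fix a divisor $B'\subset\cU'$ over $B$.

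\begin{prop}\label{central}
After a finite base change, a family of partners has a model whose very general fibre over $B'$ is a very general variety of the form \eqref{X0}. Its Fano component has the periods $\HH_0$. For some $i\in\{1,2\}$, its blown-up curve has the periods $\HH_i$, and its del Pezzo fibration has the periods $\HH_{3-i}$.
\end{prop}

\begin{thm}\label{main}
For very general $g$, every Hodge partner of $X_g$ is isomorphic to $X_g$ or to $Y_g$.
\end{thm}
\begin{proof}
Polarised Calabi--Yau 3-folds form countably many algebraic families, and loci of Hodge isometries are algebraic \cite{CDK}. So a partner of a very general $X_g$ lies in an irreducible algebraic family of Hodge partners which dominates the moduli space of $X$. By \cite{MM} it suffices to treat the generic member. We will show that two families of partners $Z,Z'$ with the same index $i$ in Proposition \ref{central} are isomorphic. Then there are at most two partners, and $X_g\not\cong Y_g$ account for both.

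Proposition \ref{rigid}(1) identifies the double surfaces of the two central fibres, together with the blown-up curves. Call the common surface $A$. The given isometry acts on $T(A)$ by $\pm1$, and we may assume the sign is $+$. Proposition \ref{rigid}(2) identifies the Fano components. Since $\Pic^2(A)$ has no non-trivial automorphisms, Proposition \ref{rigid}(1) and Lemma \ref{dP5}(1) identify the del Pezzo fibrations.

So near a very general point of $B'$, the two families are pulled back by maps $\mu,\mu'$ to the smoothing component of one variety of the form \eqref{X0}, and $\mu=\mu'$ on $B'$. Use the notation $H,\nu,\partial,q$ for this component. Comparing monodromies shows that $\mu^*q$ and $\mu'^*q$ vanish to the same order, so the isometry is given by an automorphism $\psi$ of $H$.

For $\gamma\in\ker\nu$, the class $\psi\gamma-\gamma$ has limit period zero, and so vanishes by Lemma \ref{limit}. Hence $\psi-1=u\circ\partial$ for some $u\colon T(A)\to T(A)^\vee$. Comparing the periods of the remaining classes gives
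\[
\int_{u\tau}\sigma=\pm\frac1{2\pi i}\log\frac{\mu^*q}{\mu'^*q}\bigg|_{B'}\cdot\int_\tau\sigma\qquad\text{for all }\tau\in T(A).
\]
Thus $u$ is a Hodge endomorphism, so it is a scalar. The scalar is an integer, because $T(A)$ contains a unimodular hyperbolic plane. So $\psi$ is a power of the monodromy. By Lemma \ref{limit}, $\mu=\mu'$.
\end{proof}

The rest of the section proves Proposition \ref{central}. Here is the plan. Hodge theory gives a degeneration of $Z$ to two pairs glued along a K3 surface of Picard number 2. At first we know this surface only up to isogeny, and the components may be singular. We run the minimal model program on each component and follow the three pieces. Each piece turns out to come from a curve on a K3 surface, from a del Pezzo fibration of degree at most 3, or from a Fano 3-fold. We show that $\HH_1$ and $\HH_2$ come from curves, and that this forces the K3 surface to be standard. Only one configuration then remains.

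\subsection{A model with two components}
We work over a very general curve transverse to $B'$, with local parameter $t$.

\begin{lemma}
After a base change, $Z$ has a projective model $\cZ$ with $K_\cZ\sim0$ and $Z_0=V\cup V'$, such that $(\cZ,Z_0)$ is log canonical with centres $V$, $V'$ and $A=V\cap V'$. The divisor $A$ is $\QQ$-Cartier on each component, $(V,A)$ and $(V',A)$ are plt with trivial log canonical divisor, and along $A^{\rm sm}$ the family is $xy=t^k$.
\end{lemma}
\begin{proof}
Semistable reduction and \cite{Fu} give a $\QQ$-factorial dlt model with reduced central fibre and trivial canonical divisor. Since $\nu^2=0$ and $\nu\Omega\ne0$, its minimal log canonical centres are surfaces. Each component contains at most two of them \cite[4.37]{Ko}, and $H^1(\cO_{Z_0})=0$. So the components form a chain.

Contract the inner components by the minimal model program for their sum \cite[Thm.~1.8]{Bi}. The result is $\QQ$-factorial, so the two remaining components meet in a surface. Their normalisations, with the differents, are crepant birational to the original end components. Hence they are plt with irreducible reduced boundary. By inversion of adjunction the components are normal, and they are smooth along $A^{\rm sm}$. There $\cZ$ is $xy=t^kw$, and $w$ is a unit because $V$ is $\QQ$-Cartier.
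\end{proof}

A generator of $\omega_\cZ$ generates the canonical extension of the Hodge bundle. We choose it so that its periods are those of $X$.

\begin{lemma}\label{vanish}
Let $\Sigma$ be the union of the singular loci of $V,V',A$. Every 3-cycle of $Z_t$ contained in a small neighbourhood of $\Sigma$ is zero in $H_3(Z_t)$.
\end{lemma}
\begin{proof}
Take a semistable model over $\cZ$ in which the preimage $E$ of $\Sigma$ is a union of components. The limit cohomology of the neighbourhood is computed by the relative logarithmic de Rham complex restricted to $E$. No component of $E$ is a log canonical place, so $\Omega$ vanishes on $E$. The period of the cycle therefore tends to zero, and Lemma \ref{limit} applies.
\end{proof}

Let $\Pi(V)$ be the image of $H_3(V^\circ)$ in $\KK$.

\begin{lemma}\label{K3}
The minimal resolution $\hat A$ of $A$ is a K3 surface of Picard number $2$, which is constant when $S$ is. Moreover $\KK=\Pi(V)+\Pi(V')$.
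\end{lemma}
\begin{proof}
By Lemma \ref{vanish} and Poincar\'e duality, every class $\gamma\in H_3(Z_t)$ is represented away from $\Sigma$. So it has a boundary $\partial\gamma\in H_2(A^{\rm sm})$, and $\nu\gamma$ is a fixed multiple of the tube over $\partial\gamma$. By Lemma \ref{limit}, the tube over a class $\tau$ vanishes if and only if $\int_\tau\sigma=0$. Its intersection number with $\gamma$ is $\pm\tau\cdot\partial\gamma$.

It follows that $\partial$ has image $T(A)_\QQ$ and kernel $\ker\nu$, and that $T(A)_\QQ\cong T(S)_\QQ$ compatibly with periods. This space has dimension 20, which gives the first claim. By Mayer--Vietoris, a class in $\ker\partial$ is a sum of classes from $V^\circ$ and $V'^\circ$.
\end{proof}

Since $H^1(\cO_{Z_0})=H^1(\cO_A)=0$, both components are pairs in our sense. The surface $A$ has at most one singular point, a node.

By (P2) and (P3), $\Pi(V)$ is the space of all periods of $(V,A)$ modulo constants. It is isomorphic to the image of $H_3(V^\circ)$ in $H_3(\wt V)$, because the intersection form on that image is non-degenerate and $H_3(V^\circ)\to\KK$ preserves intersection numbers. We say that $V$ \emph{carries} the pieces contained in $\Pi(V)$.

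\begin{lemma}\label{sing}\leavevmode
\begin{enumerate}
\item No isolated singular point of $V\setminus A$ is a complete intersection, or the quotient by $\pm1$ of an isolated hypersurface singularity in $\CC^4$.
\item Every curve in the singular locus of $V$ has geometric genus at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a smoothing of an isolated complete intersection singularity, the Brieskorn module $\omega/d\Omega^2$ is free over the base \cite[Ch.~8]{Lo}. The class of a generator of $\omega$ is non-zero, since $d\Omega^2\subset\mathfrak m\omega$. So $\Omega$ is not exact on the Milnor fibre, contradicting Lemma \ref{vanish}. In the quotient case the smoothing lifts to the hypersurface, which has depth 3, and the same argument applies.

(2) At a general point of such a curve, $V$ is transversally Du Val. The vanishing cycles of the slices form a non-zero local system on an open subset of the curve, with a definite intersection form. If the genus is at least 2, its parabolic cohomology is non-zero by the Euler characteristic formula, and carries a non-degenerate pairing. This gives two 3-cycles near $\Sigma$ with non-zero intersection number, again contradicting Lemma \ref{vanish}.
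\end{proof}

\subsection{Spectral curves}
Run a $K_V$-minimal model program with scaling on $V$, without passing to a $\QQ$-factorialisation \cite{BCHM}, and do the same on $V'$. A birational step consists of an extremal contraction $\pi\colon V\to\bar V$ and the relative canonical model $V^+\to\bar V$. The divisor $A$ is not contracted, as it is not uniruled, and $(V^+,A^+)$ is again a pair.

Since $A$ is $\pi$-ample and $A^+$ is anti-ample over $\bar V$, the variety $V^+\setminus A^+$ is an open subset of $V\setminus A$. So the definition and description of $\Pi$, and Lemma \ref{sing}, apply to every pair in the program.

We call the last pair of either program an \emph{end}. On an end, $A$ is ample over a point, over $\PP^1$, or over a surface. We speak accordingly of a Fano, del Pezzo or conic end. On a del Pezzo end, $A$ is smooth and the fibres of $A\to\PP^1$ are integral, because $\hat A$ has Picard number 2.

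We attach to the programs curves $\Gamma$ on K3 surfaces $P$ of Picard number 2, in three ways.
\begin{itemize}
\item[(a)] For a birational step, $P=\hat A$, and $\Gamma$ is the image of an exceptional divisor.
\item[(b)] For a conic end, $P=\hat A$, and $\Gamma$ lies over a curve along which the fibres are reducible. Let $\iota$ be the covering involution of $P$ over the base.
\item[(c)] For a del Pezzo end of degree $d\ge4$, $P=\Pic^2(A)$, and $\Gamma$ is a component of the locus of restrictions of conic classes of the resolved general fibres. For $d=6$ we also use the two classes with $c^2=1$ and $-K\cdot c=3$, and $P=\Pic^3(A)$. For $d=4$, let $\iota$ be the involution $L\mapsto N\otimes L^{-1}$.
\end{itemize}
A \emph{spectral curve} is an integral curve of one of these kinds which moves when $S$ is fixed. Let $G=\langle\iota\rangle$ if $\iota$ is defined and preserves $\Gamma$, and $G=1$ otherwise. A superscript $-$ denotes the anti-invariant part if $G\ne1$, and the whole space if $G=1$. As $P$ has Picard number 2, we have $\iota^*\sigma=-\sigma$, and $P/\iota$ is $\PP^2$ or a Hirzebruch surface.

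We need the local structure in cases (a) and (b). Let $a\in P$ lie on no $(-2)$-curve, and in case (b) let it not be fixed by $\iota$.

In case (a), extend local coordinates on $A$ at $a$ to functions on $\bar V$, with zero divisors $\Sigma_1,\Sigma_2$ on $V$. For $c<1$ the pair $(V,A+c\Sigma_1+c\Sigma_2)$ is plt near $A$. By the Koll\'ar--Shokurov connectedness theorem it is plt near the whole fibre of $\pi$. Hence $\Sigma_1\cap\Sigma_2$ is a nodal curve. It meets $A$ once, so by adjunction its compact part, if any, is a $\PP^1$ containing one node.

In case (b), the fibre is a conic meeting $A$ transversally in two points, so it is smooth or a pair of lines. In both cases $V$ is smooth along the fibre except possibly at the node, where it has an equation
\begin{equation}\label{local}
xy=w .
\end{equation}
Here $w$ is a function on $(P,a)$ which vanishes exactly on the curves $\Gamma$.

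We call $\Gamma$ \emph{multiple} if $w$ vanishes along it to order at least 2 or, in case (c), if two different classes restrict to its general point. Then $V$ is singular along a curve birational to $\Gamma/G$. By Lemma \ref{sing}, $\wt\Gamma/G$ has genus at most 1.

\begin{lemma}\label{spectral}
For a spectral curve, taking periods embeds $H_1(\wt\Gamma)^-$ in $\KK$, and we say that $\Gamma$ carries the pieces in the image. Every piece is carried by a spectral curve, by a del Pezzo end of degree at most $3$, or by a Fano end.
\end{lemma}
\begin{proof}
In cases (a) and (b), take a general surface slice transverse to $\Gamma$, and on it the class of the compact fibre, respectively the difference of the two lines. This class has negative square. The slice has Du Val singularities, so the class is represented in its smooth locus. Moving it along loops in $\Gamma$ gives a map $H_1(\wt\Gamma)^-\to\Pi(V)$ which multiplies the intersection form by a non-zero number. So the map is injective, and by (P2) it is given by the periods of $\Gamma$, up to a factor.

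In case (c), let $\mathbb L$ be the local system of classes on the resolved fibres orthogonal to $K$ and to the $(-2)$-curves. Its parabolic homology embeds in $\Pi(V)$ in the same way. Up to a constant summand, $K^\perp$ is the permutation representation on the classes used in (c), or its anti-invariant part if $d=4$. Two of these classes which differ by a root have the same restriction to $A$ exactly when the root is a combination of $(-2)$-curves. So $H_1(\wt\Gamma)^-$ is a direct summand of the parabolic homology, and the spectral curves account for all of its periods.

For the second claim we use Lemma \ref{K3} with (P2) and (P3). For a birational step, take $U=(V^+)^\circ$. This shows that $\Pi(V)$ is spanned by $\Pi(V^+)$ and the periods of curves of type (a). For a conic end, take the preimage of a small affine open subset of the base. Its $H^3$ has no part of weight 3, so all periods come from vertical divisors. Those with irreducible general fibre cut out $\iota$-invariant cycles or lie over fixed curves, and have constant periods.

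For a del Pezzo end, the periods of a vertical divisor form a local subsystem of $\KK$ of rank at most 2, so they are constant. The remaining periods come from $\mathbb L$.
\end{proof}

By (P1) the embedding respects Hodge structures. So the Jacobian or Prym variety of $\wt\Gamma$ is isogenous to the product of the pieces it carries, and the forms $\xi\ctr\sigma$ span $H^0(K_{\wt\Gamma})^-$. If $\Gamma$ does not carry $\HH_i$, it is independent of the parameter in $\bP_i$.

\begin{lemma}\label{nosweep}
Let $\Gamma$ be a spectral curve, with $d\le5$ in case (c). Vary the parameters in such a way that $S$ and all multiple spectral curves stay fixed. Then the points at which $\Gamma$ has several branches do not sweep out a dense subset of $P$.
\end{lemma}
\begin{proof}
Otherwise there is such a point $a$ outside any given fixed curve. In cases (a) and (b), the germ $w=0$ in \eqref{local} is then reduced and singular. This gives an isolated hypersurface singularity of $V\setminus A$, contradicting Lemma \ref{sing}.

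In case (c), the fibre $F$ of $V$ corresponding to $a$ contains a smooth anticanonical curve $E$. So it has Du Val singularities or is a cone over $E$. A cone would contribute the periods of $E$ to $\Pi(V)$. These must be constant, so cones occur only over fixed points of $\PP^1$, which we may avoid.

The $k\ge2$ conic classes restricting to $a$ differ by roots, and these roots form an $A_{k-1}$-point of $F$. If $V$ were smooth there, the local monodromy would act on them as a Coxeter element and permute them cyclically. Then $\Gamma$ would have only one branch at $a$. So $V$ has a hypersurface singularity at this point. It is isolated because no multiple curve passes through $a$, and again Lemma \ref{sing} is contradicted.
\end{proof}

\subsection{A spectral curve determines the K3 surface}
\begin{prop}\label{curve}
Suppose a spectral curve $\Gamma\subset P$ carries $\HH_i$, where $i\in\{1,2\}$. Then $\wt\Gamma/G$ has gonality at least $4$, and $P\cong S_i$.
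\end{prop}

We need two lemmas. In both, $D$ is a smooth curve with a faithful action of a group $G$ of order at most 2, and $\Delta=D/G$. If $G\ne1$, the cover is given by a line bundle $\eta$ and a branch divisor $R\in|2\eta|$, and $H^0(K_D)^-=H^0(K_\Delta+\eta)$.

\begin{lemma}\label{count}
Let $D$ be the very general member of a family with at least $27$ moduli and with $\dim H^0(K_D)^-=11$.
\begin{enumerate}
\item The gonality of $\Delta$ is at least $4$, and $H^0(K_D)^-$ embeds $\Delta$.
\item If $p,q\in D$ lie in distinct free orbits, then $p-q$ has non-torsion image in the Jacobian, respectively the Prym variety.
\item If $G\ne1$, then $\Delta$ does not embed in $\PP^2$ or in a Hirzebruch surface.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $G=1$. Curves of genus 11 and gonality at most 3 have at most 23 moduli. If $p-q$ is torsion, there is a map to $\PP^1$ totally ramified at $p$ and $q$. It has at most 22 other branch points, which leaves at most 21 moduli.

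Now let $G\ne1$. If $\Delta$ has genus $\gamma$, then $r=\deg R=24-2\gamma$. Gonality at most 3 would give at most $2\gamma+1+r=25$ moduli.

If $K_\Delta+\eta$ is not very ample, then $p+q\sim\eta+E$ for some points $p,q\in\Delta$ and some $E\ge0$. Thus $2p+2q\sim R+2E$ defines a map $\Delta\to\PP^1$ of degree 4, and $r\le4$. Covers of degree 4 have $2\gamma+3$ moduli, and a fibre of type $(2,2)$ imposes one condition. For $r=0,2,4$ this leaves at most $25,24,23$ moduli. This proves (1).

If (2) fails, there is a function $\varphi$ on $D$ with divisor a multiple of $(1-\iota)(p-q)$, and with $\iota^*\varphi=\varphi^{-1}$. The form $d\log\varphi$ has $4\gamma+r$ zeros, and the corresponding critical values come in inverse pairs. This leaves at most $2\gamma+r/2\le24$ moduli.

For (3), blowing up a point reduces the case of $\PP^2$ to that of $\mathbb F_1$. Let $\Delta\subset\mathbb F_k$ have degree $n\ge4$ on the fibres, and write $-K\cdot\Delta=2(n+m)$. Then $\gamma=(n-1)(m-1)$ and $m\ge kn/2$. The number of moduli is at most
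\[
\dim|\Delta|-6+r=2(n+m)+17-\gamma .
\]
This is at least 27 only if $(n-3)(m-3)\le-2$. That forces $k=0$ and $m\le2$, which contradicts (1).
\end{proof}

\begin{lemma}\label{move}
Let $\phi\colon D\to P$ be the general member of a family of $G$-equivariant maps to a fixed surface $P$ as above. Assume that the forms $\xi\ctr\sigma$ span $H^0(K_D)^-$, and that this space embeds $\Delta$. Then either $\Delta\to P/G$ is an embedding, or there are points $p,q$ in distinct orbits with $\phi(p)=\phi(q)$, and this point sweeps out a dense subset of $P$.
\end{lemma}
\begin{proof}
The forms $\xi\ctr\sigma$ have no common zero, so $\phi$ is an immersion and they are its normal displacements. The map $\Delta\to P/G$ can fail to be an immersion only if, at a point not fixed by $\iota$, the curve meets the fixed locus of $P$ in the anti-invariant direction. This is a condition of codimension 2 on 1-jets. The displacements generate 1-jets at such points, so the general member avoids it.

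If the map is not injective, we get $p$ and $q$ with $\phi(p)=\phi(q)$. The two branches can be displaced independently, so both can be made to pass through any nearby point.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{curve}]
Keep $S$ and the parameter in $\bP_i$ generic. Let the other two parameters follow a general arc along which the other pieces degenerate to tori, as in Lemma \ref{pieces}(2). Then $\wt\Gamma\to P$ tends to an equivariant stable map $D_0\to P$. The limiting semi-abelian variety is isogenous to the \emph{product} of $J(C_i)$ and a torus.

As $J(C_i)$ is simple, there is a normalised component $D$ of $D_0$, with stabiliser $G'\subset G$, such that $H_1(D)^-\cong\HH_i$ compatibly with periods. It has at least 27 moduli, so Lemmas \ref{count} and \ref{move} apply to $(D,G')$. Gonality does not increase on passing to a component of a limit, which gives the first claim.

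In particular $d\le5$ in case (c), since for $d\ge6$ the curve $\Gamma$ has degree at most 3 over $\PP^1$. Also no multiple spectral curve carries $\HH_i$. So Lemma \ref{nosweep} applies when we vary the parameter in $\bP_i$.

Suppose $D/G'\to P/G'$ is not an embedding. Take $p,q$ as in Lemma \ref{move}, with general common image $a$. If $p$ and $q$ lay in the same connected component of the fibre of $D_0$ over $a$, they would define a loop in the dual graph of $D_0$. The extension class attached to the anti-invariant part of this loop is the image of $p-q$. It is torsion because the semi-abelian variety splits up to isogeny, contradicting Lemma \ref{count}(2).

So $p$ and $q$ lie in different connected components of the preimage of a small ball around $a$. These deform to disjoint open subsets of $\wt\Gamma$. Their images still meet, and the meeting point still fills an open set as the parameter in $\bP_i$ varies. This contradicts Lemma \ref{nosweep}.

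Hence $D/G'$ embeds in $P/G'$, and $G'=1$ by Lemma \ref{count}(3). Now $D$ is a smooth non-hyperelliptic curve of genus 11. It moves in 11 dimensions and has the periods of $C_i$. Proposition \ref{rigid}(1) gives $P\cong S_i$.
\end{proof}

\subsection{The other ends carry neither $\HH_1$ nor $\HH_2$}
\begin{prop}\label{ends}
A Fano end, or a del Pezzo end of degree at most $3$, carries neither $\HH_1$ nor $\HH_2$.
\end{prop}

The idea is that moving $A$ inside $V$ does not change the intermediate Jacobian, while $J(C_i)$ stays constant in only two directions. Note that $\dim|A|=h^0(A,N)$.

\begin{lemma}\label{net}
Let $(V,A)$ be an end carrying $\HH_i$, where $i\in\{1,2\}$. Let $\Lambda\subset|A|$ be a linear system containing $A$, such that the minimal resolution of its very general member has Picard number $2$. Then $\dim\Lambda\le2$, and if equality holds then $\Pi(V)=\HH_i$.
\end{lemma}
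\begin{proof}
Let $\TT$ be the local system of rational transcendental lattices on an open subset of $\Lambda$.

\emph{Step 1.} Let $l\subset\Lambda$ be a line through $A$, and let $\hat V\to l$ be a resolution of the total space of the pencil. The space $H^3(\hat V)$ is the sum of $H^1(l,j_*\TT)$, of classes from vertical divisors, and of classes swept out by curves in the fibres other than $A$. The last two kinds have constant periods by (P2). Hence
\begin{equation}\label{pencil}
\dim\Pi(V)\le\dim H^1(l,j_*\TT).
\end{equation}
If the K3 periods were constant on $l$, the monodromy of $\TT$ would lie in $\{\pm1\}$. Then $H^1(l,j_*\TT)$ would be the tensor product of $T(A)_\QQ$ and the $H^1$ of a curve. This must vanish as $h^{3,0}(\hat V)=0$, contradicting \eqref{pencil}. So the K3 periods vary on every line through $A$.

\emph{Step 2.} Let $\mathcal M$ be the 29-dimensional moduli space of the pairs $(V_2,S)$. Let $\mathcal F$ parametrise the pairs $(V,A_s)$, with $V$ in our family over $B'$ and $A_s\in\Lambda$. The periods of such a pair which lie over $\HH_i$ belong to a mixed Hodge structure with graded parts $\HH_i$ and $\TT$. Its $F^3$ is spanned by $\Omega$, and $\dim F^2=1+18+11$.

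By Griffiths transversality, the map sending a point of $\mathcal F$ to $[\Omega]$ has rank at most 29. On the locus $A_s=A$ it already has rank 29, and its image there is locally the period image of $\mathcal M$. So we get a local map $\varphi\colon\mathcal F\to\mathcal M$ which preserves periods. It also preserves $F^2$, which is spanned by $\Omega$ and its derivatives.

Loci of Hodge classes in admissible variations are algebraic \cite{BPS}, so $\varphi$ is a branch of an algebraic correspondence. Two branches would give a self-correspondence of $\mathcal M$ preserving periods. This is the identity, by Proposition \ref{rigid}(1) and Lemma \ref{dP5}(1). So $\varphi$ is a rational map. The Hodge structure $\HH_i$ is constant on $\Lambda$, so by Lemma \ref{dP5}(2), $\varphi$ restricts to a map
\[
\varphi\colon\Lambda\dashrightarrow|-K_{V_2}|=\PP^2
\]
for a single 3-fold $V_2$.

\emph{Step 3.} Let $\varphi$ be given by coprime forms of degree $k$. For an anticanonical section $s$, let $\sigma_s$ be the residue of $1/s$. Under the identification of Hodge structures, $\sigma_s=\rho(s)\sigma_{\varphi(s)}$. The identification is unique up to sign, so $\rho^2$ is a rational function, homogeneous of degree $2k-2$.

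The norm of $\sigma_s$ is locally bounded away from zero. By Lemma \ref{dP5}(3), the norm of $\sigma_{\varphi(s)}$ grows at most logarithmically where $\varphi(s)\ne0$. So $\rho^2$ vanishes on no divisor, and $k\le1$. By Step 1, $\varphi$ is a linear embedding, whence $\dim\Lambda\le2$.

If equality holds, then $\varphi$ is an isomorphism and $\rho$ is constant, so the local systems on the two nets agree. For general $l$, the right side of \eqref{pencil} is at most the third Betti number of the blow-up of $V_2$ along an elliptic curve. This is 24, so $\Pi(V)=\HH_i$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{ends}]
Suppose $(V,A)$ carries $\HH_1$ or $\HH_2$. Then
\begin{equation}\label{ranks}
\dim\Pi(V)\in\{22,42,44,64\}.
\end{equation}

\emph{Case 1: a del Pezzo end of degree $d\le3$.} Lemma \ref{net} applies to $|A|$, and $h^0(N)\ge2+N^2/2$. So $N^2\le0$.

Lifting the equation of the relative section ring of $N$ shows that $V$ is a hypersurface in the smooth locus of a weighted projective bundle over $\PP^1$. Let $\mathcal V$ be the closed manifold obtained from $V$ by replacing a neighbourhood of the singular locus with its smoothing in $Z_t$. By Lemma \ref{vanish}, cycles in that neighbourhood pair trivially with $H_3(\mathcal V)$. Hence $H_3(V^\circ)\to H_3(\mathcal V)$ is onto, and $b_3(\mathcal V)=\dim\Pi(V)$. The singular locus has dimension at most 1, so the Milnor fibres have $b_1=0$. Thus $b_1(\mathcal V)=0$ and $b_2(\mathcal V)\ge2$.

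The Euler number of $\mathcal V$ is the third Chern number of the virtual tangent bundle of $V$. This number and $N^2$ are both affine functions of the degree of the direct image of $\cO_V(A)$. For a product we have $N^2=6d$ and $\chi=24-2d$. For a pencil of hyperplane sections of a del Pezzo 3-fold we have $N^2=4d$ and $\chi=-38,-16,-6$ for $d=1,2,3$. Therefore
\[
\chi(\mathcal V)=24-2d-c_d(6d-N^2),\qquad(c_1,c_2,c_3)=(30,9,4).
\]
So $b_3(\mathcal V)\ge6-\chi(\mathcal V)$ is at least $164$, $94$, $60-4N^2$ respectively. By \eqref{ranks}, $d=3$ and $N^2=0$. But then $\dim|A|=2$, and Lemma \ref{net} gives $b_3(\mathcal V)=22$, a contradiction.

\emph{Case 2: a Fano end such that Lemma \ref{net} applies to $|A|$.} Here $N$ is ample and $h^0(N)\le2$. By Riemann--Roch, $A$ has a node at which $N$ is not Cartier, and $N^2=\frac12$. The pull-back of $N$ to $\hat A$ is then $E+\frac12R$, where $|E|$ is an elliptic pencil with section $R$.

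The section ring of $N$ is given by a Weierstrass equation of degree 12 in variables of weights $1,1,4,6$. So $V$ is a hypersurface in $\PP(1,1,1,4,6)$, quasi-smooth along $A$. The singularities of $V\setminus A$ are isolated, so there are none by Lemma \ref{sing}. Thus $V\setminus A$ is a Milnor fibre with $b_3=11\cdot11\cdot2$. Removing the 20 tubes gives $\dim\Pi(V)=222$, contradicting \eqref{ranks}.

\emph{Case 3: a Fano end such that a very general $A'\in|A|$ is smooth with $\Pic A'=\ZZ L$.} Then $V$ is Gorenstein with isolated singularities. Write $-K_V|_{A'}=kL$. We claim that
\begin{equation}\label{ci}
k=1,\ L^2\le8\qquad\text{or}\qquad k=2,\ L^2=2 .
\end{equation}
Run the minimal model program on a $\QQ$-factorial terminalisation of $V$. By \cite{Cu} there are no flips. No divisor is contracted to a point, since no curve on $A'$ can be contracted. So each step contracts a divisor onto a curve in some $|jL|$. This raises $k$ by $j$. By (P3), it lowers the dimension of the image of $H_3(V^{\rm sm})\to H_3(\wt V)$ by at most $j^2L^2+2$.

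Let $k'$ be the final value of $k$, and $2b$ the final dimension. One possible outcome is a conic bundle over $\PP^2$. Then $L^2=2$, the discriminant has degree $\delta=12-2k'\ge0$, and $b\le\max(0,\delta(\delta-3)/2)$. The other outcome is a terminal Gorenstein Fano 3-fold of Picard number 1. It is smoothable \cite{Na} to a Fano 3-fold of index $k'$ with $h^{1,2}\ge b$. By \cite[Sec.~12.2]{IP}, the possibilities are as follows.
\begin{itemize}
\item $k'=1$, where $b\le10$ if $L^2\ge10$.
\item $k'=2$ and $L^2=2,4,6,8,10$, with $b\le21,10,5,2,0$ respectively.
\item $(k',L^2)=(3,6)$ or $(4,4)$, with $b=0$.
\end{itemize}
Adding back curves with $\sum j=k'-k$ gives $\dim\Pi(V)\le20$ in every case outside \eqref{ci}. This proves the claim.

If $k=1$, the section ring of $L$ is a complete intersection, and hence so is the anticanonical ring of $V$. If $k=2$, both outcomes show that $L$ extends to a Weil divisor on $V$. All sections of its multiples lift from $A'$, because $H^1(A',jL)=0$ for all $j$. So $V$ is a sextic in $\PP(1,1,1,2,3)$. In either case $V\setminus A$ is smooth by Lemma \ref{sing}.

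Suppose $V$ is smooth. Then $b_3(V)$ is $104,60,40$ or $28$ if $k=1$, and $42$ if $k=2$. Only the last value is allowed by \eqref{ranks}, and then $V$ carries two pieces. Our pairs $(V,A)$ then have $18+21$ moduli, so they form a divisor in the 40-dimensional space of all such pairs. This divisor omits $(V,A')$ for every $V$, so it dominates the moduli space of $V$. But a very general $V$ has simple intermediate Jacobian, by Lefschetz theory. This is a contradiction.

So $V$ has exactly one singular point, which is the node of $A$ and is therefore of type $A_\mu$. Lemma \ref{net} applies to the members of $|A|$ through this point, which form a system of dimension at least $1+N^2/2$. Hence $N^2=2$ and $\dim\Pi(V)=22$. Thus $V$ is a double cover of $\PP^3$ branched along a sextic with a single $A_\mu$-point. Resolving by point blow-ups, we have $22=b_3(\wt V)\ge104-\mu-1$, so $\mu\ge81$.

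Let $\theta$ be the Hilbert function of the Tjurina scheme of the sextic, which has length $\mu$. Our sextics have at least 27 moduli and finite stabilisers in $\mathrm{PGL}(4)$. Hence $83-\theta(6)\ge27+15$, that is, $\theta(6)\le41$.

On the other hand, the quintics containing the Tjurina scheme, modulo the four partial derivatives, inject into $H^1(T_V(K_V))=H^1(\Omega^{[2]}_V)\subset H^{2,1}(\wt V)$. Hence $52-\theta(5)\le11$, that is, $\theta(5)\ge41$. This is impossible, because $\theta$ increases strictly until it reaches $\mu$.
\end{proof}

\subsection{Only one central fibre is possible}
\begin{proof}[Proof of Prop.~\ref{central}]
By Lemma \ref{spectral} and Proposition \ref{ends}, $\HH_1$ and $\HH_2$ are carried by spectral curves. By Proposition \ref{curve} these lie on surfaces isomorphic to $S_1$ and $S_2$, which have no involutions. So the curves are of type (a), or of type (c) with $d=5$. In either case $\hat A$ is standard.

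It follows that $A$ is smooth throughout both programs, that there are no conic ends, and that del Pezzo ends have degree 5. The description \eqref{local} now holds at every point of $A$. It shows that each birational step is the blow-up of an effective divisor of $A$, in a 3-fold which is smooth along $A$.

Every spectral curve has genus at least 10, so none is multiple. None is hyperelliptic: this follows from Proposition \ref{curve} if it carries $\HH_1$ or $\HH_2$, and otherwise from Lemma \ref{pieces}(3), since hyperelliptic curves of genus 10 have 19 moduli. By Lemmas \ref{move} and \ref{nosweep}, every spectral curve is smooth.

Such a curve moves in as many dimensions as its genus, so it is very general in a very ample linear system. Its Jacobian is therefore simple, and it carries exactly one piece. Its genus is $1$ modulo $5$, so this piece is not $\HH_0$. Hence $\HH_0$ is carried by a Fano end.

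We claim that this end has $N=h$. If $D$ is ample and $E$ belongs to $|e|$ or $|f|$, then $H^0(T_A(-D)|_E)=0$. Indeed $D\cdot E\ge5$, while on the normalisation of $E$ the bundle $T_A$ is an extension of line bundles of degree at most 3. So multiplication by the equation of $E$ is an injection
\[
H^1(T_A(-D-E))\to H^1(T_A(-D)).
\]
As this holds for a whole pencil, the dimension drops strictly unless it is already zero. If $N\ne h$, Lemma \ref{ext} now gives $\sum_{k\ge1}h^1(T_A(-kN))\le9$. The end then has at most 8 moduli for fixed $A$, whereas $\HH_0$ requires 10. So $N=h$, and the end is a very general member of the space $\bP_0$ of $A$.

Since $S_1\not\cong S_2$, the curves carrying $\HH_1$ and $\HH_2$ are not both of type (a). So the second end is a del Pezzo end of degree 5, say with fibre class $e$ and $N=f+ke$. It has only one spectral curve, because multisections have degree divisible by 5. The other curve $\Gamma$ is therefore of type (a). It has genus 11, so its class is $e+2f$ or $2e+f$.

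As $h^0(f+ke)\ge2+5k$, Lemma \ref{net} gives $k\le0$. The normal bundles of $A$ in the two components of $Z_0$ are dual to each other. Hence the divisors blown up in the two programs add up to
\[
h+(f+ke)=(k+1)e+2f .
\]
This sum contains $\Gamma$. So $k=0$, $\Gamma\in|e+2f|$, and nothing else is blown up. The second end has 11 moduli for fixed $A$, so it is a very general member of $\bP_2$.

Thus $Z_0$ has the form \eqref{X0}, except that $\Gamma$ may be blown up on the Fano component. In that case, flop the ruled surface over $\Gamma$ in the versal smoothing of $Z_0$. This moves the blow-up to the other component and leaves the smooth fibres unchanged.
\end{proof}

\section{Further questions}
Theorem \ref{main} concerns very general $g$ and integral Hodge structures. We do not know whether either restriction is needed.
\begin{itemize}
\item Can a special smooth $X_g$ have a Hodge partner other than $X_g$ and $Y_g$?
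\item Does Theorem \ref{main} hold for isomorphisms of rational Hodge structures?
\end{itemize}
The proof of Proposition \ref{central} uses only the rational Hodge structure. The integral structure enters when two partners with the same central fibre are compared, in order to recover the smoothing parameter.

\end{document}
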